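\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{propt}[thm]{Property}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Mat}{\operatorname{Mat}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\wt}{\widetilde}
\newcommand{\e}{\epsilon}
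\newcommand{\tp}{\mathsf{t}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\wt{\mathbf{U}}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title[A short proof of the local converse theorem]{A short proof of the local converse theorem for quasi-split $\OO_{2n}$ and $\SO_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a generic representation of a quasi-split group $\OO_{2n}$, over a non-archimedean local field of characteristic other than $2$, is determined by its central character and its $\gamma$-factors twisted by $\GL_k$ for $k\le n$. The theorem is due to Haan, Kim and Kwon, who assumed a working hypothesis in positive characteristic. No such hypothesis is needed here. We show that Shahidi's local coefficients determine certain unipotent orbital integrals of supercuspidal matrix coefficients, and conclude by Schur orthogonality.
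\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a non-archimedean local field with $\operatorname{char}(F)\ne2$, of any residual characteristic, and $V$ is a non-degenerate quadratic space over $F$ of dimension $2n$ and Witt index at least $n-1$. Put $G=\OO(V)$ and $H=\SO(V)$. Let $U$ be a maximal unipotent subgroup of $H$, let $\e\in G$ be the reflection of Subsection~\ref{groups}, and put $\wt U=U\rtimes\pair{\e}$. We fix a generic character $\mu$ of $U$ and an extension $\wt\mu$ of it to $\wt U$. Our aim is a direct proof of the following two theorems.

\begin{thm}[Local Converse Theorem for $\OO_{2n}$]\label{mainO}
Let $\wt\pi_1,\wt\pi_2$ be irreducible $\wt\mu$-generic representations of $G$ whose central characters agree. If
\[
\gamma(s,\wt\pi_1\times\rho,\psi)=\gamma(s,\wt\pi_2\times\rho,\psi)
\]
for all $1\le k\le n$ and all irreducible supercuspidal representations $\rho$ of $\GL_k(F)$, then $\wt\pi_1\simeq\wt\pi_2$.
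\end{thm}

\begin{thm}[Local Converse Theorem for $\SO_{2n}$]\label{mainSO}
If two irreducible $\mu$-generic representations $\pi_1,\pi_2$ of $H$ satisfy the same conditions, then $\pi_1\simeq\pi_2$ or $\pi_1\simeq\pi_2^{\e}$.
\end{thm}

The $\gamma$-factors are those of the Langlands--Shahidi method. In characteristic zero they coincide with the Rankin--Selberg factors \cite{Ka15}.

Converse theorems of this kind were proved for $\GL_n$ by Henniart \cite{He93} and, with the optimal range of twists, by Chai \cite{C19} and Jacquet--Liu \cite{JL18}. Jiang and Soudry \cite{JS03} treated $\SO_{2n+1}$. For even orthogonal groups we know of three earlier proofs. Haan, Kim and Kwon \cite{HKK} obtain Theorems~\ref{mainO} and~\ref{mainSO} by theta lifting to $\Sp_{2n}$. They compare $\gamma$-factors by a global argument and then apply the converse theorem of Zhang \cite{Z18} and Jo \cite{Jo}. In positive characteristic they assume that $\gamma$-factors with the expected properties exist for non-generic representations of symplectic groups. Hazeltine and Liu \cite{HL25} and Hazeltine \cite{Ha25} work on $\SO_{2n}$ itself. Like Zhang and Jo, they pass through the Bruhat cells by means of Howe vectors and the expansion of partial Bessel functions in \cite{CST17}. Finally, in characteristic zero one can combine Arthur's classification \cite{Ar13}, the converse theorem for $\GL_{2n}$ and the uniqueness of the generic member of a packet; see \cite[\S1]{HKK} and \cite{AS25}.

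The proof below uses no other converse theorem, no lifting and no Bessel functions. It treats the split and non-split groups, and all characteristics other than $2$, at once. The group $G$ has a subgroup $Q$ which maps onto the mirabolic subgroup of $\GL_n$, with kernel $R$. All generic supercuspidal representations of $G$ have the same $R$-coinvariants, namely the Kirillov representation. Given two of them, we can therefore choose vectors $v_1,v_2$ with the same image there, and form the matrix coefficients $\phi_i(g)=\pair{gv_i,v_i}$. A comparison of Bernstein--Zelevinsky derivatives shows that equal $\gamma$-factors force
\[
\int_{R\times R}\phi_1(rgr')\,dr\,dr'=\int_{R\times R}\phi_2(rgr')\,dr\,dr'
\]
for almost all $g$. By Schur orthogonality, this is impossible for inequivalent representations. Since sets of measure zero do not matter, the smaller Bruhat cells never have to be examined.

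\begin{rem}
Besides the basic properties of $\gamma$-factors listed in Property~\ref{gamma}, we quote only general representation theory of $p$-adic groups. Several of our steps have antecedents.
\begin{enumerate}
\item The derivative argument of Proposition~\ref{vanish} is modelled on the proof of the local functional equation in \cite{JPSS83}. Formula \eqref{kernel} for the intertwining operator is the one used by Goldberg and Shahidi \cite{GS98}. The integral \eqref{zero} is a relative of the Rankin--Selberg integrals for $\SO_{2n}\times\GL_n$, and local comparisons of Rankin--Selberg integrals with local coefficients go back to Shahidi \cite{S84} and Soudry \cite{So95}.
\item The description of $\wt U$ by an $n$-tuple of vectors appears in \cite[Appendix A]{HKK}. Estimates like Lemma~\ref{fubini} are familiar from \cite{II10} and \cite[\S6.3]{SV17}.
\item The reduction to supercuspidal representations in Section~\ref{proof} is a condensed form of the argument of \cite[\S5]{JS03}.
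\end{enumerate}
\end{rem}

Section~\ref{prelim} fixes the setting and recalls what we need about derivatives and $\gamma$-factors. Section~\ref{orbital} shows that the orbital integrals separate supercuspidal representations, and Section~\ref{compare} shows that the $\gamma$-factors determine them. Section~\ref{proof} completes the proof. Two convergence estimates are left to Appendix~\ref{conv}.

\subsection{Notations}
\begin{itemize}
\item Algebraic groups are identified with their $F$-points, and representations are smooth.
\item $q$ : the cardinality of the residue field; $\psi$ : a non-trivial character of $F$.
\item $\nu=|\det|$; $a^*=(a^{\tp})^{-1}$ for $a\in\GL_m$; $\sigma^*(a)=\sigma(a^*)$; $\sigma^\vee$ : the contragredient of $\sigma$.
\item $\cP_m$ : the matrices in $\GL_m$ with last row $(0,\dots,0,1)$.
\item $Z_m$ : the upper unitriangular subgroup of $\GL_m$, with the character $\psi_m(z)=\psi(\sum z_{i,i+1})$.
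\item $\Ind$, $\ind$ : induction and compact induction, normalized unless stated otherwise.
\item $\pi_{A}$, $\pi_{A,\chi}$ : the coinvariants and the $\chi$-twisted coinvariants of $\pi$ under a group $A$. These functors are exact when $A$ is an increasing union of compact open subgroups, as it always will be.
\item $\|\cdot\|$ : the largest absolute value of an entry of a matrix.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Orthogonal groups}\label{groups}
Choose mutually orthogonal hyperbolic pairs $(e_i,e_i^*)$ in $V$, for $1\le i\le n-1$, and an orthogonal basis $e_n,e'$ of the remaining plane. Let $\e$ be the reflection in $e'$. Let $B=TU$ be the Borel subgroup of $H$ fixing the isotropic flag defined by $e_1,\dots,e_{n-1}$.

We regard an $n$-tuple $X$ of vectors as a map $F^n\to V$, with adjoint $X^\tp:V\to F^n$. Thus $X^\tp X'$ is the matrix of inner products of two tuples. The tuple $e=(e_1,\dots,e_n)$ has Gram matrix $\diag(0,\dots,0,(e_n,e_n))$, and so does $ex$ for every $x\in\cP_n$. Put
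\[
Q=\{g\in G: ge=e\,p(g)\text{ for some }p(g)\in\cP_n\},\qquad R=\{g\in G:ge=e\}.
\]
By Witt's theorem, $p$ induces an isomorphism $Q/R\simeq\cP_n$. We have $R=R^\circ\rtimes\pair\e$, where $R^\circ\subset U$ is the unipotent radical of the Siegel parabolic subgroup of the split group $H'=\SO(e_n^\perp)$.

\subsection{Generic characters and generic representations}
We have $\wt U=p^{-1}(Z_n)$. Put $\mu^+=\psi_n\circ p$ and $\mu^-=\mu^+\cdot\det$. For a suitable choice of the basis, $\wt\mu$ is one of $\mu^\pm$ and $\mu$ is their common restriction to $U$. These are the characters denoted $\mu_{c'}^\pm$ and $\mu_{c'}$ in \cite{HKK}. Since $G=H\wt U$, every representation $\pi$ of $H$ satisfies
\begin{equation}\label{clifford}
(\Ind_H^G\pi)_{\wt U,\mu^\pm}\simeq\pi_{U,\mu}.
\end{equation}
So if $\pi$ has finite length and $\dim\pi_{U,\mu}=1$, then for each sign $\Ind_H^G\pi$ has exactly one $\mu^\pm$-generic constituent. Conversely, let $\wt\pi$ be irreducible and $\mu^\pm$-generic, and let $\pi$ be an irreducible constituent of $\wt\pi|_H$. Then $\wt\pi\subset\Ind_H^G\pi$. Hence $\pi$ is $\mu$-generic, and $\wt\pi_{\wt U,\mu^\pm}$ is a line by the uniqueness of Whittaker functionals.

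\subsection{Representations of the mirabolic group}
A representation $D$ of $\cP_m$ has derivatives $D^{(j)}$, $1\le j\le m$. They are representations of $\GL_{m-j}$ and are exact in $D$. The space $D^{(j)}$ is a quotient of the coinvariants of $D$ under the matrices $\left(\begin{smallmatrix}1_{m-j}&*\\0&1_j\end{smallmatrix}\right)$, and $D^{(m)}=D_{Z_m,\psi_m}$. The Kirillov representation is $\cK_m=\ind_{Z_m}^{\cP_m}\psi_m$. It is isomorphic to its complex conjugate and to its twists by powers of $\nu$. By a \emph{$\nu^c$-pairing} we mean a bilinear form $\beta$ with $\beta(xv,xv')=\nu(x)^c\beta(v,v')$.

For a representation $\sigma$ of $\GL_n$, put
\[
J(\sigma)=\ind_S^{\cP_{2n}}(\sigma\otimes\cK_n),\qquad
S=\left\{\begin{pmatrix}a&0\\z&x\end{pmatrix}\in\cP_{2n}:a\in\GL_n,\ x\in\cP_n\right\}.
\]
This is the product $\cK_n\times\sigma$ of \cite[4.12]{BZ77}.

\begin{prop}[{\cite[3.5--3.8 and \S4, especially 4.13--4.14]{BZ77}}]\label{BZ}
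\leavevmode
\begin{enumerate}
\item If $D^{(j)}=0$ for $j<m$ and $\dim D^{(m)}=1$, then $D\simeq\cK_m$. A $\nu^c$-pairing of $\cK_m$ with itself is unique up to a scalar.
\item If $D$ and $D'$ admit a non-zero $\nu^c$-pairing, then for some $j$ the derivatives $D^{(j)}$ and $D'^{(j)}$ admit a non-zero $\nu^{c'}$-pairing, where $c'$ depends only on $c,m,j$.
\item We have $J(\sigma)^{(j)}=0$ for $j<n$ and $J(\sigma)^{(j)}\simeq\sigma^{(j-n)}$ for $j\ge n$, where $\sigma^{(0)}=\sigma$. The derivatives of an irreducible $\sigma$ have finite length, and $(\sigma\nu^s)^{(i)}=\sigma^{(i)}\nu^s$.
\end{enumerate}
\end{prop}

\subsection{$\gamma$-factors}
Let $\pi$ be an irreducible $\mu$-generic representation of $H$, and $\tau$ an irreducible generic representation of $\GL_k$. Unless $V$ is a hyperbolic plane, $\GL_k\times H$ is a maximal Levi subgroup of a quasi-split special orthogonal group. Shahidi's local coefficient is then defined by
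\begin{equation}\label{lc}
\lambda_s=C(s,\tau\otimes\pi)\,\lambda'_s\circ M_{\mathrm{st}}(s).
\end{equation}
Here $M_{\mathrm{st}}(s)$ is the standard intertwining operator on $\Ind(\tau\nu^s\otimes\pi)$, and $\lambda_s,\lambda_s'$ are the Jacquet integrals on its source and target. These functionals are holomorphic in $s$ and never zero. The Weyl representative is the one attached to a splitting that defines the generic character.

\begin{propt}\label{gamma}
The factors $\gamma(s,\pi\times\tau,\psi)$ are non-zero rational functions of $q^{-s}$, and twisting $\tau$ by $\nu^x$ replaces $s$ by $s+x$. They satisfy the following.
\begin{enumerate}
\item Up to a monomial in $q^{-s}$ which depends on $\pi$ at most through the scalar $\pi(-1)$,
\[
C(s,\tau\otimes\pi)=\gamma(s,\pi\times\tau,\psi)\,\gamma(2s,\tau,\wedge^2,\psi).
\]
\item $\gamma(s,\pi\times\tau,\psi)$ is the product of the $\gamma(s,\pi\times\rho,\psi)$ over the supercuspidal support of $\tau$. If $\pi\subset\Ind(\rho_1\otimes\dots\otimes\rho_l\otimes\pi_0)$, with irreducible generic data and $\pi_0$ a representation of $\SO(V_0)$, then
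\[
\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi_0\times\tau,\psi)\prod_j\gamma(s,\rho_j\times\tau,\psi)\,\gamma(s,\rho_j^\vee\times\tau,\psi).
\]
The first factor is $1$ if $V_0=0$. This formula also covers the hyperbolic plane.
\item For supercuspidal representations $\rho,\rho'$ of general linear groups, $\ord_{s=0}\gamma(s,\rho'\times\rho,\psi)$ is $1$ if $\rho'^\vee\simeq\rho$, is $-1$ if $\rho'^\vee\simeq\rho\nu^{-1}$, and is $0$ otherwise.
\item If $\pi$ and $\tau$ are unitary and supercuspidal, then $\gamma(s,\pi\times\tau,\psi)$ and $\gamma(s,\tau,\wedge^2,\psi)$ have no poles in $\Re(s)<1$.
\end{enumerate}
\end{propt}

For (i), (ii) and (iv), see \cite[Theorem 3.5 and \S7]{S90} in characteristic zero and \cite[\S5]{Lo} in positive characteristic; there is a summary in \cite[\S\S2--3]{CHL}. For (iii), see \cite[\S8]{JPSS83} together with \cite{S84,HeL13}.

For a generic representation $\wt\pi$ of $G$, one defines $\gamma(s,\wt\pi\times\tau,\psi)=\gamma(s,\pi\times\tau,\psi)$, where $\pi$ is an irreducible constituent of $\wt\pi|_H$. Our arguments apply whichever constituent is chosen.

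\section{Orbital integrals of supercuspidal matrix coefficients}\label{orbital}

In this section and the next, $V$ is not a hyperbolic plane, so the centre of $H$ is compact. An irreducible representation $\wt\pi$ of $G$ whose restriction to $H$ is supercuspidal is then unitary, with compactly supported matrix coefficients. We may therefore put
\[
\pair{v,v'}_R=\int_R\pair{rv,v'}\,dr\qquad(v,v'\in\wt\pi).
\]

\begin{lem}\label{kirillov}
If $\wt\pi$ is supercuspidal and $\mu^+$-generic, then $\wt\pi_R\simeq\cK_n$, and $\pair{\ ,\ }_R$ induces a positive definite Hermitian form on $\wt\pi_R$.
\end{lem}

\begin{proof}
For $j<n$, the space $(\wt\pi_R)^{(j)}$ is a quotient of the Jacquet module of $\wt\pi$ for the stabilizer of the span of $e_1,\dots,e_{n-j}$, so it is zero. The last derivative is the line $\wt\pi_{\wt U,\mu^+}$. Proposition~\ref{BZ}(i) gives the first claim. For a large compact open subgroup $R_1\subset R$ we have $\pair{v,v}_R=\vol(R_1)\pair{v^\circ,v^\circ}$, where $v^\circ$ is the average of $v$ over $R_1$. Since $v$ and $v^\circ$ have the same image in $\wt\pi_R$, the second claim follows.
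\end{proof}

Let $\wt\pi_1,\wt\pi_2$ be two such representations, with inner products $\pair{\ ,\ }_i$ and projections $\kappa_i:\wt\pi_i\to\cK_n$. The two resulting forms on $\cK_n$ transform under $\cP_n$ by the same power of $\nu$, namely the modulus of the action of $Q$ on $R$. By Proposition~\ref{BZ}(i) we can rescale $\pair{\ ,\ }_2$ so that they coincide. Give $\Pi=\wt\pi_1\oplus\wt\pi_2$ the \emph{indefinite} form $\pair{\ ,\ }=\pair{\ ,\ }_1-\pair{\ ,\ }_2$, and put
\[
\Pi_0=\{(v_1,v_2)\in\Pi:\kappa_1(v_1)=\kappa_2(v_2)\}.
\]
This subspace is $Q$-stable, and by construction
\begin{equation}\label{isotropic}
(\Pi_0)_R\simeq\cK_n,\qquad\pair{\Pi_0,\Pi_0}_R=0.
\end{equation}
Fix $v=(v_1,v_2)\in\Pi_0$ with $\kappa_1(v_1)\neq0$, and define $\Phi\in C_c^\infty(R\backslash G)$ by $\Phi(g)=\pair{gv,v}_R$.

\begin{prop}\label{schur}
If $\int_R\Phi(gr)\,dr=0$ for almost all $g\in G$, then $\wt\pi_1\simeq\wt\pi_2$.
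\end{prop}

\begin{proof}
The hypothesis gives
\[
\int_G\int_{R\times R}\pair{grv,r'v}\,\overline{\pair{gv_1,v_1}_1}\,dr\,dr'\,dg=0.
\]
By Lemma~\ref{fubini} we may integrate over $G$ first. If $\wt\pi_1\not\simeq\wt\pi_2$, Schur orthogonality shows that the integral is $\pair{v_1,v_1}_R^2$ divided by the formal degree of $\wt\pi_1$. This is positive by Lemma~\ref{kirillov}, a contradiction.
\end{proof}

\section{$\gamma$-factors and orbital integrals}\label{compare}

We keep the notation of Section~\ref{orbital}, and let $\pi_i$ be an irreducible constituent of $\wt\pi_i|_H$. This section proves the following theorem, whose hypotheses are assumed throughout.

\begin{thm}\label{key}
Suppose that $\pi_1(-1)=\pi_2(-1)$ and that $\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)$ for every irreducible generic representation $\tau$ of $\GL_n$. Then $\int_R\Phi(gr)\,dr=0$ for almost all $g\in G$.
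\end{thm}

\subsection{The induced representations}
Let $\bG$ be the orthogonal group of $F^n\oplus V\oplus F^n$, where the outer summands are isotropic, orthogonal to $V$, and dual to each other in the standard way. Let $w\in\bG$ interchange them and fix $V$. The stabilizer $P$ of the first summand has unipotent radical $N$, and its Levi factor consists of the elements $m(a,g)=\diag(a,g,a^*)$. We identify $g\in G$ with $m(1,g)$. The opposite radical $\Nb=wNw$ consists of the matrices
\[
u(X,Y)=\begin{pmatrix}1&0&0\\X&1&0\\Y^\tp&-X^\tp&1\end{pmatrix},\qquad X\in V^n,\quad Y\in\Mat_n,\quad Y+Y^\tp+X^\tp X=0.
\]
The map $h(u(X,Y))=X^\tp e$ is a homomorphism from $\Nb$ onto the additive group $\Mat_n$. We write $\Nb_a$ for its fibre over $a$, and give this fibre the translate of a Haar measure on $\Nb_0$.

Let $b$ be the standard basis of the last summand. The constructions of Section~\ref{prelim}, applied to the $2n$-tuple $(b,e)$, give groups $\bR\subset\bU\subset\bQ$, a map $\bp:\bQ\to\cP_{2n}$ and a character $\bmu^+$. For $g\in Q$ and $u\in\Nb$ we have
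\[
\bp(m(a,g))=\begin{pmatrix}a^*&0\\0&p(g)\end{pmatrix},\qquad
\bp(u)=\begin{pmatrix}1&-h(u)\\0&1\end{pmatrix},
\]
and $\bR=R\ltimes\Nb_0$, $\bU=m(Z_n^*,\wt U)\Nb$.

An element $x\in P\cap\bQ$ preserves the span of $e$, since this is the intersection of $F^n\oplus V$ with the span of $(b,e)$. Hence $\bp(x)\in S$. If $m(a,g)$ is the Levi component of $x$, then $g\in Q$, and the diagonal blocks of $\bp(x)$ are $a^*$ and $p(g)$. Moreover, if the last row of $z\in\Mat_n$ is zero, then $wu(ez,0)w\in N$ sends $(b,e)$ to $(b+ez,e)$. So $\bp$ maps $P\cap\bQ$ onto $S$, with kernel $R$.

For an irreducible representation $\sigma$ of $\GL_n$, put
\[
I(\sigma)=\Ind_P^{\bG}(\sigma\otimes\Pi),\qquad I'(\sigma)=\Ind_P^{\bG}(\sigma^\vee\otimes\overline\Pi),
\]
where $\overline\Pi$ is the complex conjugate of $\Pi$. The forms $\pair{\ ,\ }$ and $\pair{\ ,\ }_R$ on $\Pi$ give bilinear pairings of the two inducing spaces, which we denote in the same way. The induced spaces have the $\bG$-invariant pairing $\pair{f,f'}=\int_{\Nb}\pair{f(x),f'(x)}\,dx$.

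The set $P\bQ$ is open, because $\Nb\subset\bQ$. Let $I_0(\sigma)\subset I(\sigma)$ consist of the sections that are supported in $P\bQ$ and map $\bQ$ into $\sigma\otimes\Pi_0$. Define $I_0'(\sigma)$ in the same way, using $\overline\Pi_0$. These are representations of $\bQ$, compactly induced from $P\cap\bQ$. Integration over $R\backslash\bR$ identifies their $\bR$-coinvariants with the representations compactly induced from $S$ by the $R$-coinvariants of the inducing spaces, up to a modulus character. So \eqref{isotropic} gives
\begin{equation}\label{coinv}
I_0(\sigma)_{\bR}\simeq J(\sigma^*\nu^c),\qquad I_0'(\sigma)_{\bR}\simeq J((\sigma^\vee)^*\nu^c),
\end{equation}
where the real number $c$ depends only on $n$.

\subsection{The vanishing of a pairing}
Let $\tau$ be an irreducible representation of $\GL_n$, not necessarily generic, and put $\sigma=\tau\nu^s$. The intertwining operator
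\[
M(s):I(\sigma)\to I(\sigma^*),\qquad M(s)f(x)=\int_Nf(wux)\,du,
\]
converges for $\Re(s)\gg0$ and is rational in $q^{-s}$ \cite[IV.1.1]{W03}. In particular it is holomorphic for $\Re(s)\ll0$. The hypotheses of Theorem~\ref{key} enter only through the next lemma.

\begin{lem}\label{whittaker}
For $\Re(s)\ll0$, the image of $M(s)I_0(\sigma)$ in $I(\sigma^*)_{\bU,\bmu^+}$ is contained in the image of $I_0(\sigma^*)$.
\end{lem}

\begin{proof}
Write $\sigma_\psi$ for the coinvariants of $\sigma$ under $Z_n^*$, twisted by $\bmu^+$. By the theorem of Rodier and Casselman--Shalika \cite{R73,CS80}, the Jacquet integral $f\mapsto\int_{\Nb}\bmu^+(u)^{-1}f(u)\,du$, taken over a sufficiently large compact open subgroup, induces an isomorphism
\[
I(\sigma)_{\bU,\bmu^+}\simeq\sigma_\psi\otimes\Pi_{\wt U,\mu^+}.
\]
(Apply the theorem to the special orthogonal group, and then take $\e$-coinvariants.) The image of $I_0(\sigma)$ lies in $\sigma_\psi\otimes(\Pi_0)_{\wt U,\mu^+}$ because $\Nb\subset\bQ$, and sections with small support show that it is this whole space. The same holds for $\sigma^*$. If $\tau$ is not generic, there is nothing more to prove.

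Let $\tau$ be generic. Since $M(s)$ respects the decomposition $\Pi=\wt\pi_1\oplus\wt\pi_2$, it acts on the line $\sigma_\psi\otimes(\wt\pi_i)_{\wt U,\mu^+}$ as $\alpha_i\otimes1$, for some $\alpha_i:\sigma_\psi\to(\sigma^*)_\psi$. It suffices to show that $\alpha_1=\alpha_2$. By \eqref{lc}, $\alpha_i$ is $C(s,\tau\otimes\pi_i)^{-1}$ times a map accounting for the choice of measures and of Weyl representative. The standard representative has determinant $1$, preserves $(T,U,\mu)$, and commutes with $\e$ because $\e$ preserves the splitting. So it has the form $m(a_0,\pm\e^n)w$. On $(\wt\pi_i)_{\wt U,\mu^+}$, the element $\e$ acts trivially and $-1$ acts by a scalar independent of $i$. The correcting map is therefore the same for $i=1,2$. The two local coefficients are equal by Property~\ref{gamma}(i).
\end{proof}

For $\Re(s)\ll0$, $f\in I(\sigma^*)$ and $f'\in I_0'(\sigma^*)$, put
\[
[f,f']=\int_{\bR}\pair{rf,f'}\,dr.
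\]
Conjugation by $\Nb$ preserves $\bR=R\Nb_0$ and its Haar measure. So if $f'$ is supported in $P\Nb$, then
\begin{equation}\label{unfold}
[f,f']=\int_{\Nb}\int_{\Nb_0}\pair{f(ux),f'(x)}_R\,du\,dx.
\end{equation}
Here $x$ runs over a compact set, and the integrals converge absolutely by Lemma~\ref{decay}, since $\sigma^*=\tau^*\nu^{-s}$. Every element of $I_0'(\sigma^*)$ is a finite sum of $\bQ$-translates of elements supported in $P\Nb$. Hence $[\ ,\ ]$ is well defined. It factors through the $\bR$-coinvariants in each variable, and it transforms under $\cP_{2n}$ by a power of $\nu$ that does not depend on $s$. By \eqref{isotropic} and \eqref{unfold},
\begin{equation}\label{orth}
[I_0(\sigma^*),I_0'(\sigma^*)]=0.
\end{equation}

\begin{prop}\label{vanish}
For $\Re(s)\ll0$ we have $[M(s)I_0(\sigma),I_0'(\sigma^*)]=0$.
\end{prop}

\begin{proof}
Let $E$ be the quotient of $I(\sigma^*)$ by the left kernel of $[\ ,\ ]$, and let $D\subset E$ be the image of $M(s)I_0(\sigma)$. Both are representations of $\cP_{2n}$. The map $D^{(2n)}\to E^{(2n)}$ is injective by exactness, and is zero by Lemma~\ref{whittaker} and \eqref{orth}. Hence $D^{(2n)}=0$.

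Suppose that $D\ne0$. By \eqref{coinv}, $D$ is a quotient of $J(\tau^*\nu^{c-s})$ and pairs non-trivially with $J(\tau^\vee\nu^{c-s})$. Proposition~\ref{BZ}(ii) and (iii) then give, for some $0\le i<n$, a non-zero $\nu^{c'}$-pairing between the representations
\[
(\tau^*)^{(i)}\nu^{c-s}\quad\text{and}\quad(\tau^\vee)^{(i)}\nu^{c-s}
\]
of $\GL_{n-i}$, with $c'$ independent of $s$. So on the centre of $\GL_{n-i}$, the character $\nu^{2s+c'-2c}$ is the product of the central characters of a constituent of $(\tau^*)^{(i)}$ and a constituent of $(\tau^\vee)^{(i)}$. This leaves only finitely many possibilities for $\Re(s)$.
\end{proof}

\subsection{Proof of Theorem~\ref{key}}
We evaluate the pairing of Proposition~\ref{vanish} on two sections with small support. For $u=u(X,Y)$ with $Y$ invertible, put
\[
g_u=1+XY^{-1}X^\tp\in G.
\]
Gaussian elimination with pivot $Y^\tp$ gives $u\in N\,m(Y,g_u)^{-1}wN$. Changing variables between the two open cells $PwN$ and $P\Nb$, we obtain for $\Re(s)\gg0$
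\begin{equation}\label{kernel}
M(s)f(x)=\int_{\Nb}|\det Y|^{s-s_0}\,\big(\tau(Y)\otimes\Pi(g_u)\big)f(ux)\,du,\qquad s_0=\tfrac{3n-1}2.
\end{equation}
Fix $\xi\in\tau$ and $\xi'\in\tau^\vee$, and a principal congruence subgroup $K\subset\GL_n$ fixing both. Put
\[
k_s(u)=|\det Y|^{s-s_0}\pair{\tau(Y)\xi,\xi'}\,\Phi(g_u),
\]
with $k_s(u)=0$ when $Y$ is singular.

\smallskip
\emph{Step 1: the support of $k_s$.} For $g\in G$ put $A(g)=(g^{-1}e-e)^\tp e\in\Mat_n$. Both $g^{-1}e$ and $A(g)$ depend only on $Rg$, so they are bounded on the support of $\Phi$. Writing $h=h(u)$, we have
\begin{equation}\label{coords}
g_u^{-1}e=e+XY^*h,\qquad A(g_u)=h^\tp Y^{-1}h.
\end{equation}
So if $h(u)\in K$ and $\Phi(g_u)\ne0$, then
\begin{equation}\label{support}
\|Y^{-1}\|\ll1,\qquad\|X\|\ll\|Y\|\ll|\det Y|,
\end{equation}
the last bound by Cramer's rule. Thus on $h^{-1}(K)$ the function $k_s$ vanishes near the locus $\det Y=0$. Since the matrix coefficients of $\tau$ grow at most polynomially, $k_s$ is integrable on $\Nb_a$ for $a\in K$ and $\Re(s)\ll0$. The map $u(X,Y)\mapsto u(Xa^\tp,aYa^\tp)$ carries $\Nb_1$ to $\Nb_a$, and preserves $g_u$, $k_s$ and the measures. Hence $\int_{\Nb_a}k_s$ and $\int_{\Nb_a}|k_s|$ do not depend on $a\in K$.

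\smallskip
\emph{Step 2: the test sections.} Choose $x_1\in\Nb_1$ and a compact open subgroup $\Omega\subset\Nb$ with $1+h(\Omega)\subset K$. Let $f\in I_0(\sigma)$ be supported on $Px_1\Omega$ and equal to $\xi\otimes v$ on $x_1\Omega$. Let $f'\in I_0'(\sigma^*)$ be supported on $P\Omega$ and equal to $\xi'\otimes\overline v$ on $\Omega$. For $\Re(s)\gg0$, Lemma~\ref{decay} lets us interchange the intertwining integral with the integral over $R$. So \eqref{kernel} gives
\[
\pair{M(s)f(x),\xi'\otimes\overline v}_R=\int_{x_1\Omega}k_s(yx^{-1})\,dy\qquad(x\in\Nb).
\]
If $x\in\Nb_0\Omega$, then $h(yx^{-1})\in K$, and the right side is entire in $s$ by Step~1. For these $x$ the identity therefore persists for $\Re(s)\ll0$. Substituting it in \eqref{unfold}, we find $[M(s)f,f']=\vol(\Omega)^2\int_{\Nb_1}k_s$. By Proposition~\ref{vanish},
\begin{equation}\label{zero}
\int_{\Nb_1}|\det Y|^{s-s_0}\pair{\tau(Y)\xi,\xi'}\,\Phi(g_u)\,du=0\qquad(\Re(s)\ll0).
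\end{equation}

Let $\omega_j$ be the push-forward, under $u\mapsto Y$, of the measure $\Phi(g_u)\,du$ on $\{u\in\Nb_1:|\det Y|=q^j\}$. By \eqref{support}, the latter measure has compact support. The coefficients of the Laurent series \eqref{zero} in $q^s$ vanish, so $\tau(\omega_j)=0$ for every irreducible $\tau$. Irreducible representations separate the elements of the Hecke algebra \cite[2.20]{BZ76}, and hence separate compactly supported measures. So $\omega_j=0$ for all $j$.

\smallskip
\emph{Step 3: the fibres.} Call $g\in G$ \emph{regular} if $A(g)$ is invertible and $(e,g^{-1}e)$ is a basis of $V$. This condition is Zariski open and is invariant under $g\mapsto\e g$. It holds for an element that interchanges $e_i$ and $e_i^*$ for $i<n$ and acts on the remaining plane by a rotation other than $\pm1$. So almost every $g$ is regular.

For regular $g$, put $Y=A(g)^{-1}$ and $X=(g^{-1}e-e)Y^\tp$. Then $X^\tp e=1$. Since $e$ and $g^{-1}e$ have the same Gram matrix,
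\[
X^\tp X=-Y\big(A(g)+A(g)^\tp\big)Y^\tp=-Y-Y^\tp.
\]
Thus $u=u(X,Y)\in\Nb_1$, and $g_u\in Rg$ by \eqref{coords}. The tuple $(e,X)$ is a basis of $V$, and on $\Nb_1$ its Gram matrix depends only on $Y$. Two bases with the same Gram matrix differ by a unique isometry. Hence $R$ acts simply transitively on the fibre of $\Nb_1$ over $Y$, by $X\mapsto rX$. This action preserves the measure on $\Nb_1$ and replaces $g_u$ by $rg_ur^{-1}$.

The map $u\mapsto Y$ on $\Nb_1$ is a submersion wherever $(e,X)$ is a basis. Indeed, the antisymmetric part of $Y$ is a free coordinate. The symmetric part is $-\frac12X^\tp X$, where each column of $X$ varies in a translate of $\ker e^\tp$, and $X^\tp:\ker e^\tp\to F^n$ is bijective. So near $Y$ the relevant $\omega_j$ has a locally constant density, given by integration over the fibres. Its value at $Y$ is a positive multiple of $\int_R\Phi(gr)\,dr$, which must therefore vanish. \qed

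\section{The proof}\label{proof}

We begin with the supercuspidal case.

\begin{thm}\label{cusp}
Suppose that $V$ is not a hyperbolic plane. Let $\pi_1,\pi_2$ be irreducible $\mu$-generic supercuspidal representations of $H$ with $\pi_1(-1)=\pi_2(-1)$. If their $\gamma$-factors agree for all supercuspidal twists by $\GL_k$ with $k\le n$, then $\pi_1\simeq\pi_2$ or $\pi_1\simeq\pi_2^\e$.
\end{thm}

\begin{proof}
Let $\wt\pi_i$ be the $\mu^+$-generic constituent of $\Ind_H^G\pi_i$. By Property~\ref{gamma}(ii), the hypotheses of Theorem~\ref{key} hold. Proposition~\ref{schur} gives $\wt\pi_1\simeq\wt\pi_2$, and we restrict to $H$.
\end{proof}

In general, we read off the supercuspidal support from the zeros and poles of the $\gamma$-factors. Call a supercuspidal representation of $\GL_k$ \emph{non-positive} if it is a unitary representation twisted by $\nu^x$ with $x\le0$. For every $\rho$, at least one of $\rho,\rho^\vee$ is non-positive.

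\begin{lem}\label{simple}
Let $\pi_0$ be an irreducible generic supercuspidal representation of $\SO(V_0)$, where $V_0$ is not a hyperbolic plane, and let $\rho$ be non-positive. Then $\ord_{s=0}\gamma(s,\pi_0\times\rho,\psi)$ is $0$ or $1$, and it is $0$ unless $\rho\simeq\rho^\vee$.
\end{lem}

\begin{proof}
We may assume $V_0\ne0$. By Property~\ref{gamma}(iv), neither factor in Property~\ref{gamma}(i) has a pole at $s=0$. So the order in question lies between $0$ and $\ord_{s=0}C(s,\rho\otimes\pi_0)$. By \eqref{lc}, the latter is at most the order of the pole of $M_{\mathrm{st}}(s)$ at $0$. For a supercuspidal representation of a maximal Levi subgroup, a theorem of Harish-Chandra says that this pole is at most simple, and occurs only if the Weyl element fixes the representation (\cite[\S5.4]{Si79}, \cite[\S IV.1]{W03}). That condition forces $\rho\simeq\rho^\vee$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{mainO} and~\ref{mainSO}]
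For Theorem~\ref{mainO}, let $\pi_i$ be the constituent of $\wt\pi_i|_H$ used to define the $\gamma$-factors. For Theorem~\ref{mainSO}, let $\wt\pi_i$ be the $\wt\mu$-generic constituent of $\Ind_H^G\pi_i$. In both cases it suffices to prove $\wt\pi_1\simeq\wt\pi_2$.

Choose an embedding
\[
\pi_i\subset\Sigma_i=\Ind(\rho_{i,1}\otimes\dots\otimes\rho_{i,l_i}\otimes\pi_{i,0})
\]
with supercuspidal data on a standard Levi subgroup. We count a split factor $\SO_2$ as $\GL_1$, so the space $V_{i,0}$ underlying $\pi_{i,0}$ is not a hyperbolic plane; it may be zero. By \cite{R73,CS80}, $\pi_{i,0}$ is generic for the restriction of $\mu$, and $\dim(\Sigma_i)_{U,\mu}=1$.

Let $m_i(\rho)$ be the multiplicity of $\rho$ in the list of all $\rho_{i,j}$ and all $\rho_{i,j}^\vee$. By Property~\ref{gamma}(ii) and (iii),
\[
\ord_{s=0}\gamma(s,\pi_i\times\rho,\psi)=m_i(\rho)-m_i(\rho\nu^{-1})+\ord_{s=0}\gamma(s,\pi_{i,0}\times\rho,\psi).
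\]
Let $\rho$ be a non-positive representation of $\GL_k$ with $k\le n$. Summing this identity over $\rho,\rho\nu^{-1},\rho\nu^{-2},\dots$ and using Lemma~\ref{simple}, we get
\[
\sum_{j\ge0}\ord_{s=-j}\gamma(s,\pi_i\times\rho,\psi)=m_i(\rho)+d_i,
\]
where $d_i\in\{0,1\}$, and $d_i=0$ unless $\rho$ is self-dual. The left side does not depend on $i$, and $m_i(\rho)$ is even when $\rho$ is self-dual. Hence $m_1(\rho)=m_2(\rho)$. Since $m_i(\rho)=m_i(\rho^\vee)$, and $m_i$ vanishes on $\GL_k$ for $k>n$, we have $m_1=m_2$.

So the $\rho_{1,j}$ and the $\rho_{2,j}$ agree up to order and contragredients, and $V_{1,0}=V_{2,0}$. If this space is non-zero, we cancel the contributions of the $\rho_{i,j}$ to the $\gamma$-factors and to $\pi_i(-1)$. Theorem~\ref{cusp} then gives $\pi_{1,0}\simeq\pi_{2,0}$ or $\pi_{1,0}\simeq\pi_{2,0}^\e$. In all cases the two supercuspidal data are conjugate under $G$. Therefore $\Ind_H^G\Sigma_1$ and $\Ind_H^G\Sigma_2$ have the same irreducible constituents \cite[2.9]{BZ77}. Both $\wt\pi_1$ and $\wt\pi_2$ are among them, and by \eqref{clifford} only one constituent is $\wt\mu$-generic. Thus $\wt\pi_1\simeq\wt\pi_2$.
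\end{proof}

\appendix
\section{Convergence of the integrals}\label{conv}

\begin{lem}\label{fubini}
For $\phi,\phi'\in C_c^\infty(G)$, the function $\phi(rgr')\phi'(g)$ is integrable on $R\times G\times R$.
\end{lem}

\begin{proof}
After translating $\phi$ and $\phi'$ by $\e$, we may replace $G$ by $H$ and $R$ by $R^\circ$. We may assume $n\ge2$, since otherwise $R^\circ=1$. Write $H=BK_H$ with $K_H$ a special maximal compact subgroup, and extend the modulus character $\delta_B$ to a right $K_H$-invariant function on $H$. The function $g\mapsto\int_{R^\circ}|\phi(rg)|\,dr$ is bounded and has compact support modulo $R^\circ\subset U$, so it is $\ll\delta_B^{1/2}(g)$. Finitely many cosets $xK_H$ with $x\in B$ cover the support of $\phi'$. It is therefore enough to show that Harish-Chandra's function $\Xi_H(g)=\int_{K_H}\delta_B^{1/2}(kg)\,dk$ is integrable on $R^\circ$.

We use two standard estimates, valid for any connected reductive group \cite[II.1.1, II.4.5]{W03}. For some $d$, we have $\delta^{1/2}(t)\ll\Xi(t)\ll\delta^{1/2}(t)(1+\log\|t\|)^d$ whenever $|\alpha(t)|\le1$ for all positive roots $\alpha$. For some $d'$, the function $\Xi(g)(1+\log\|g\|)^{-d'}$ is integrable on the unipotent radical of any parabolic subgroup.

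Let $t\in H'$ multiply $e_i$ by $t_i$ and $e_i^*$ by $t_i^{-1}$ for $i<n$, and fix $e_n$ and $e'$, where $|t_1|\le\dots\le|t_{n-1}|\le1$. Then
\[
\delta_B(t)=|t_1\cdots t_{n-1}|\,\delta_{B\cap H'}(t)\le\|t\|^{-1}\delta_{B\cap H'}(t).
\]
The first estimate and the Cartan decomposition of $H'$ give $\Xi_H(g)\ll\|g\|^{-1/4}\,\Xi_{H'}(g)$ on $H'$. Now apply the second estimate to $R^\circ\subset H'$.
\end{proof}

\begin{lem}\label{decay}
For each irreducible representation $\tau$ of $\GL_n$ there is a constant $d$ such that, for $\Re(s)\ge0$, $f\in I(\tau\nu^s)$ and $\eta\in\tau^\vee\otimes\overline\Pi$,
\[
\int_R|\pair{f(ru),\eta}|\,dr\ll\|u\|^{d-\Re(s)}\qquad(u\in\Nb).
\]
In particular, for $\Re(s)\gg0$ the left side is integrable on $\Nb$ and on each coset of $\Nb_0$.
\end{lem}

\begin{proof}
Write $u\in Nm(a,g)k$, with $k$ in a fixed compact set. The last block row $(Y^\tp,-X^\tp,1)$ of $u$ is $a^*$ times that of $k$. Hence $\|a\|\ll1$ and $\|a^{-1}\|\asymp\|u\|$, and so $|\det a|\ll\|u\|^{-1}$ by Cramer's rule. Now
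\[
f(ru)=|\det a|^{s+s_0}\big(\tau(a)\otimes\Pi(rg)\big)f(k),
\]
and $f(k)$ takes finitely many values. The matrix coefficients of $\tau$ are $\ll\max(\|a\|,\|a^{-1}\|)^d$, for some $d$ depending only on $\tau$. A matrix coefficient $\phi$ of $\Pi$ has compact support, so $\int_R|\phi(rg)|\,dr$ is bounded in $g$. The estimate follows.
\end{proof}

\end{document}
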